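\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bH{\mathbb{H}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\eps{\varepsilon}
\newcommand\re{\operatorname{Re}}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Fractional time SPDEs by a single contraction]
{Fractional time stochastic partial differential equations by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
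We give a short proof of the two main theorems of Chen, Kim and Kim on the
$L_2$-solvability of quasi-linear SPDEs with fractional time derivatives.
The divergence and non-divergence form equations are both solved by one
application of the contraction principle, around a constant coefficient
equation that is handled by the Laplace transform. No smallness of the
second-order noise coefficients is needed.
\end{abstract}

\maketitle

\section{\bf Introduction}

Diffusion slowed by trapping, and heat conduction in materials with memory,
are often modeled with the Caputo derivative
$$
\partial^\beta_t\varphi=\frac{d}{dt}I^{1-\beta}(\varphi-\varphi(0)),\qquad
I^\alpha\varphi(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}\varphi(s)\,ds .
$$
To let the medium remember random effects as well, Chen, Kim and Kim
\cite{CKK} introduced the divergence form equation
\begin{equation}\label{div}
\partial^\beta_tu=D_i\big(a^{ij}u_{x^j}+b^iu+f^i(u)\big)+cu+h(u)
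+\partial^\gamma_t\int_0^tG^k(u)\,dW^k_s
\end{equation}
and the non-divergence form equation
\begin{equation}\label{nondiv}
\partial^\beta_tu=a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu+f(u)
+\partial^\gamma_t\int_0^tG^k(u)\,dW^k_s
\end{equation}
on $[0,T]\times\bR^d$, where
\begin{equation}\label{noise}
G^k(u)=\sigma^{ijk}u_{x^ix^j}+\mu^{ik}u_{x^i}+\nu^ku+g^k(u).
\end{equation}
Here $W^1,W^2,\dots$ are independent Wiener processes, repeated indices are
summed, and all coefficients may depend on $(\omega,t,x)$. The standing
condition on the orders is
\begin{equation}\label{orders}
\beta,\gamma\in(0,1),\qquad \gamma<\beta+1/2 .
\end{equation}

The main results of \cite{CKK}, Theorems 4.3 and 5.4 there, give unique
solvability of \eqref{div} in $H^1_2$ for measurable $a^{ij}$, and of
\eqref{nondiv} in $H^{\sigma+2}_2$ for every $\sigma\in\bR$. Their proofs use
the fundamental solution, asymptotics of Mittag-Leffler functions, Zacher's
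deterministic theorem \cite{Za}, and a fractional energy inequality. These are
followed by the method of continuity, a partition of unity, a fractional
Gronwall lemma, and an iteration for the nonlinear terms.

Later work has gone in other directions. Kim, Kim and Lim \cite{KKL} developed
an $L_p$-theory through sharp function estimates, for leading coefficients that
are piecewise continuous in $t$ and uniformly continuous in $x$. Liu, R\"ockner
and da Silva \cite{LRS1,LRS2} treated general monotone drifts with additive
noise, by a perturbation theorem for pseudo-monotone operators. Tao and He
\cite{TH} studied abstract equations whose operators are H\"older continuous
in time.

In this paper we prove both theorems of \cite{CKK} with none of these tools;
see Theorems \ref{thm div} and \ref{thm nondiv}. Let $F(u)$ be the drift of
either equation and let $\Lambda^2=1-\Delta$. For a large constant $m$, write
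the equation as
\begin{equation}\label{idea}
\partial^\beta_tu=-m\Lambda^2u+\big(F(u)+m\Lambda^2u\big)
+\partial^\gamma_t\int_0^tG^k(u)\,dW^k_s .
\end{equation}
Three observations make \eqref{idea} a fixed point problem for a contraction.
\begin{enumerate}
\item Since $\re z^\beta\ge0$ for $\re z>0$, the inverse of
$\partial^\beta_t+m\Lambda^2$ gains two derivatives with norm at most $1/m$.
By ellipticity, $F+m\Lambda^2$ has Lipschitz constant strictly below $m$, up to
lower order terms.
\item By It\^o's isometry, the mean square of $\int e^{-zt}g^k\,dW^k_t$ does not
depend on $\operatorname{Im}z$. The sharp estimate of the noise therefore
reduces to one elementary integral.
\item The weight $e^{-\lambda t}$, with $\lambda$ large, absorbs all lower order
terms. If $\gamma<1/2$ it also absorbs the whole noise.
\end{enumerate}
The form of the equation matters only when ellipticity is checked. For
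\eqref{div} this is immediate, and for \eqref{nondiv} it is G\aa rding's
inequality. By (3), the smallness of $\sigma^{ijk}$ assumed in \cite{CKK} can
be dropped. This is related to the observation in \cite[Section 2]{KKL} that
for $\gamma<1/2$ the noise can be rewritten as a drift.

The ingredients are classical, and our contribution is their combination. The
contraction in (1) is Zarantonello's \cite{Zar}, and Gr\"oger \cite{Gr} used it
for parabolic equations with nonsmooth coefficients. The Laplace transform was
applied to stochastic Volterra equations in \cite{CDP}. Exponential weights and
the Paley--Wiener theorem underlie Picard's theory of evolutionary equations
\cite{Pi}. Its stochastic version, due to S\"u\ss{} and Waurick \cite{SW},
includes time-fractional examples and is the earlier work closest in method.
Exponential weights are also central in \cite{LRS2}. Lemma \ref{garding} is an
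inequality of the type found by G\aa rding \cite{Ga} and Sobolevskii \cite{So}.

Section 2 collects elementary facts. Section 3 contains the estimate for the
model equation and the contraction argument. Sections 4 and 5 check its
hypotheses for \eqref{div} and \eqref{nondiv}.

We end with notation. The probability space $(\Omega,\cF,\bP)$ is complete, each
$\sigma$-field of the filtration $\{\cF_t\}$ contains the null sets, the $W^k$ are Wiener
processes relative to $\{\cF_t\}$, and $\cP$ is the predictable $\sigma$-field.
A hat denotes the unitary Fourier transform in $x$, and
$\rho=\rho(\xi)=1+|\xi|^2$ is the symbol of $\Lambda^2$. The space
$H^s_2=\Lambda^{-s}L_2(\bR^d)$ has inner product $(\cdot,\cdot)_s$ and norm
$$
\|u\|_s=\Big(\int_{\bR^d}\rho^s|\hat u|^2\,d\xi\Big)^{1/2}.
$$
We use the same symbol for the norm of the space $H^s_2(\ell_2)$ of
$\ell_2$-valued functions. As in \cite{CKK},
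$$
\bH^s_2(T)=L_2(\Omega\times[0,T],\cP;H^s_2),\qquad U^s_2=L_2(\Omega,\cF_0;H^s_2),
$$
and $\bH^s_2(T,\ell_2)$ is defined in the same way. We fix $\eps_0\in(0,1)$ and put
$$
\sigma_0=\begin{cases}0&\text{if }\gamma<1/2,\\ \eps_0&\text{if }\gamma=1/2,\\
(2\gamma-1)/\beta&\text{if }\gamma>1/2.\end{cases}
$$
Thus $\sigma_0<2$, and $\sigma_0<1$ if $\gamma<(1+\beta)/2$. Constants $N$ may
change from line to line and never depend on $(\omega,t)$. These two arguments
are usually suppressed.

\section{\bf Preliminary results}

Let $X$ be a complex Hilbert space and let $e^{-t}u\in L_2(\bR_+;X)$. We always
write $z=\lambda+i\tau$ with $\lambda>1$, and take principal powers of $z$. The
Laplace transform $\tilde u(z)=\int_0^\infty e^{-zt}u(t)\,dt$ determines $u$, and
Plancherel's identity reads
\begin{equation}\label{plancherel}
\int_0^\infty e^{-2\lambda t}\|u(t)\|_X^2\,dt=\frac1{2\pi}\int_\bR\|\tilde u(z)\|_X^2\,d\tau .
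\end{equation}
The Paley--Wiener theorem says that an $X$-valued holomorphic function $U$ on
$\{\re z>1\}$ with $\sup_{\lambda>1}\int_\bR\|U(z)\|_X^2\,d\tau<\infty$ is the
Laplace transform of such a $u$. See \cite[Sections 1.7, 1.8]{ABHN} for these
facts. The transform of $I^\alpha u$ is $z^{-\alpha}\tilde u$, we have
$I^\alpha I^{\alpha'}=I^{\alpha+\alpha'}$, and Young's inequality gives
\begin{equation}\label{young}
\|e^{-\lambda t}I^\alpha u\|_{L_2(0,r;X)}\le\lambda^{-\alpha}\|e^{-\lambda t}u\|_{L_2(0,r;X)},
\qquad 0<r\le\infty .
\end{equation}

\begin{lemma}\label{integral}
For $\lambda,\rho\ge1$ let
$$
Q_\alpha=\int_\bR\frac{\rho^2|z|^{2\alpha-2}}{|z|^{2\beta}+\rho^2}\,d\tau .
$$
Then, with $N=N(\beta,\gamma,\eps_0)$,
$$
Q_\gamma\le N\lambda^{-(1-2\gamma)_+}\rho^{\sigma_0},\qquad
Q_\gamma\le N\lambda^{2\gamma-2\beta-1}\rho^2,\qquad Q_\beta\le N\rho .
$$
\end{lemma}

\begin{proof}
For $\theta\in[0,2]$ we have $|z|^{2\beta}+\rho^2\ge|z|^{\beta\theta}\rho^{2-\theta}$.
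Hence, if $\beta\theta>2\alpha-1$,
$$
Q_\alpha\le\rho^\theta\int_\bR|z|^{2\alpha-2-\beta\theta}\,d\tau
=N\rho^\theta\lambda^{2\alpha-1-\beta\theta}.
$$
The choices $(\alpha,\theta)=(\gamma,2)$ and $(\beta,1)$ give the last two
bounds, and $(\gamma,\sigma_0)$ gives the first when $\gamma\le1/2$. Let
$\gamma>1/2$. The integrand decreases in $|z|$, so we may replace $|z|$ by
$|\tau|$. Substituting $|\tau|=\rho^{1/\beta}r$, we get
$$
Q_\gamma\le2\rho^{(2\gamma-1)/\beta}\int_0^\infty\frac{r^{2\gamma-2}}{r^{2\beta}+1}\,dr .
$$
This integral is finite because $1/2<\gamma<\beta+1/2$.
\end{proof}

Let $C^0$ be the space of bounded Borel functions on $\bR^d$. For $\alpha=n+\theta$
with $n$ a nonnegative integer and $0<\theta\le1$, let $C^\alpha$ be the H\"older
space $C^{n,\theta}$. We use the standard multiplier inequality
(\cite[Lemma 5.2]{Kr}): for real or $\ell_2$-valued $a$,
\begin{equation}\label{mult}
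\|au\|_s\le N(d,s,\alpha)\,|a|_{C^\alpha}\|u\|_s
\end{equation}
if $\alpha>|s|$, or if $\alpha=|s|$ is an integer. Accordingly we fix $\kappa>0$ and
put $B^s=C^{|s|}$ for integer $s$, and $B^s=C^{|s|+\kappa}$ otherwise. A
comparison of symbols shows that for all $\eps>0$,
\begin{equation}\label{interp}
\|w\|_r\le\eps\|w\|_{\sigma+2}+N(\eps,r,\sigma)\|w\|_\sigma\qquad\text{if }r<\sigma+2 .
\end{equation}

\begin{definition}\label{lower}
Given $\sigma\in\bR$, a map $P=P(\omega,t,\cdot)$ from $H^{\sigma+2}_2$ to a normed
space $Y$ is of \emph{lower order} if for each $\eps>0$ there is a constant
$K_\eps$ such that, for all $\omega,t,u,v$,
$$
\|P(u)-P(v)\|_Y\le\eps\|u-v\|_{\sigma+2}+K_\eps\|u-v\|_\sigma .
$$
\end{definition}

By \eqref{interp}, the notion is unchanged if the last norm is replaced by
$\|u-v\|_{\sigma+1}$. Also by \eqref{interp}, a map that is uniformly Lipschitz on $H^r_2$ for
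some $r<\sigma+2$ is of lower order. If $P$ is of lower order with
$Y=H^\sigma_2$, then for $w=u-v$ and every $\eps>0$,
\begin{equation}\label{absorb}
|(P(u)-P(v),\Lambda^2w)_\sigma|\le\eps\|w\|^2_{\sigma+2}+N(\eps)\|w\|^2_\sigma .
\end{equation}

The next lemma is a weak form of a classical commutator estimate. It is used
only in Section 5.

\begin{lemma}\label{comm}
Let $a$ be smooth and bounded, with bounded derivatives, and let
$C_s=\Lambda^sa\Lambda^{-s}-a$. Then $\|C_sv\|_r\le N\|v\|_{r-1/2}$ for all
$r,s\in\bR$, where $N$ depends only on $d,r,s$ and on bounds for $a$ and finitely many
of its derivatives.
\end{lemma}

\begin{proof}
Since $C_{s+s'}=\Lambda^sC_{s'}\Lambda^{-s}+C_s$ and
$C_{-s}=-\Lambda^{-s}C_s\Lambda^s$, it suffices to treat $0<s\le1$. With
$R_y=(y+\Lambda^2)^{-1}$ we have $\Lambda^{-s}=c_s\int_0^\infty y^{-s/2}R_y\,dy$.
Moreover $aR_y-R_ya=-R_yAR_y$, where $Av=2a_{x^i}v_{x^i}+(\Delta a)v$. Therefore
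$$
C_s=\Lambda^s(a\Lambda^{-s}-\Lambda^{-s}a)=-c_s\int_0^\infty y^{-s/2}\Lambda^sR_yAR_y\,dy .
$$
For $\theta\in[0,2]$, the symbol of $\Lambda^\theta R_y$ is at most
$(1+y)^{\theta/2-1}$. Using this with $\theta=s$ and $\theta=3/2$, and
\eqref{mult} for $A$, we obtain
$$
\|\Lambda^sR_yAR_yv\|_r\le N(1+y)^{s/2-1}\|R_yv\|_{r+1}\le N(1+y)^{s/2-5/4}\|v\|_{r-1/2}.
$$
Finally, $y^{-s/2}(1+y)^{s/2-5/4}$ is integrable on $(0,\infty)$.
\end{proof}

\section{\bf Key estimates}

Throughout this section $\sigma\in\bR$ is fixed.

\begin{definition}\label{solution}
Let $u_0\in U^{\sigma+1}_2$, $f\in\bH^\sigma_2(T)$ and
$g\in\bH^{\sigma+\sigma_0}_2(T,\ell_2)$, and let $M(t)=\int_0^tg^k\,dW^k_s$, a
continuous $H^{\sigma+\sigma_0}_2$-valued martingale. We say that
$u\in\bH^{\sigma+2}_2(T)$ satisfies
$\partial^\beta_tu=f+\partial^\gamma_t\int_0^tg^k\,dW^k_s$, $u(0)=u_0$, if
\begin{equation}\label{sense}
I^{1-\beta}(u-u_0)=I^1f+I^{1-\gamma}M\quad\text{in }H^\sigma_2
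\end{equation}
for almost all $(\omega,t)$. In that case we write $u\in\cH^{\sigma+2}_2(T)$ and,
for the pair $(f,g)$ appearing in the equation,
$$
\|u\|_{\cH^{\sigma+2}_2(T)}=\|u_0\|_{U^{\sigma+1}_2}+\|u\|_{\bH^{\sigma+2}_2(T)}
+\|f\|_{\bH^\sigma_2(T)}+\|g\|_{\bH^{\sigma+\sigma_0}_2(T,\ell_2)} .
$$
\end{definition}

This quantity dominates the norm of \cite[Definition 3.4]{CKK}, which has
$(2\gamma-1)_+/\beta$ in place of $\sigma_0$. That definition asks for
\eqref{sense}, tested against functions in $C_0^\infty(\bR^d)$, for all $t\le T$
(a.s.). Lemma \ref{allt} shows that the two requirements are equivalent.

For $\lambda>1$ we use the following equivalent norm on $\bH^s_2(T)$ and
$\bH^s_2(T,\ell_2)$:
$$
[u]_s=\Big(\bE\int_0^Te^{-2\lambda t}\|u(t)\|_s^2\,dt\Big)^{1/2}.
$$
The important point in the next lemma is that the coefficient of $[f]_\sigma$
in \eqref{top} is exactly $1/m$.

\begin{lemma}\label{model}
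Let $m\ge1$, and let $u_0,f,g$ be as in Definition \ref{solution}. The equation
\begin{equation}\label{modeleq}
\partial^\beta_tu=-m\Lambda^2u+f+\partial^\gamma_t\int_0^tg^k\,dW^k_s,\qquad u(0)=u_0,
\end{equation}
has a unique solution $u\in\bH^{\sigma+2}_2(T)$. There is $N_0=N_0(\beta,\gamma,\eps_0)$
such that for all $\lambda>1$,
\begin{equation}\label{top}
[u]_{\sigma+2}\le\frac1m[f]_\sigma+N_0\lambda^{-(1/2-\gamma)_+}[g]_{\sigma+\sigma_0}
+N_0\|u_0\|_{U^{\sigma+1}_2},
\end{equation}
and, if $u_0=0$,
\begin{equation}\label{low}
[u]_\sigma\le\lambda^{-\beta}[f]_\sigma+N_0\lambda^{\gamma-\beta-1/2}[g]_\sigma .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Uniqueness.} Let $0<r\le T$. Suppose that
$w\in L_2(\Omega\times(0,r);H^{\sigma+2}_2)$, adapted or not, satisfies
$I^{1-\beta}w=-m\Lambda^2I^1w$ on $(0,r)$. Applying $I^\beta$ and differentiating
gives $w=-m\Lambda^2I^\beta w$. The same holds for $w_n$ defined by
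$\hat w_n=1_{\rho\le n}\hat w$. By \eqref{young}, the weighted norm of $w_n$ on
$(0,r)$ is at most $mn\lambda^{-\beta}$ times itself. Taking $\lambda$ large gives
$w_n=0$ for every $n$, so $w=0$.

\smallskip
\emph{Step 2. Existence and estimates.} Extend $f$ and $g$ by zero for $t>T$.
We regard processes as functions of $t$ with values in the complexified Hilbert
spaces $L_2(\Omega;H^s_2)$. Define
\begin{equation}\label{U}
U(z)=(z^\beta+m\Lambda^2)^{-1}\big(\tilde f(z)+z^\gamma\tilde M(z)+z^{\beta-1}u_0\big)
=:U_1+U_2+U_3 .
\end{equation}
This is holomorphic with values in $L_2(\Omega;H^{\sigma+2}_2)$, since $\re z^\beta\ge0$ gives
\begin{equation}\label{symbol}
|z^\beta+m\rho|^2\ge|z|^{2\beta}+m^2\rho^2 .
\end{equation}
Put $\langle U\rangle_s^2=\frac1{2\pi}\int_\bR\bE\|U(z)\|_s^2\,d\tau$. By
\eqref{symbol} and \eqref{plancherel},
$$
\langle U_1\rangle_{\sigma+2}\le m^{-1}[f]_\sigma,\qquad
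\langle U_1\rangle_\sigma\le\lambda^{-\beta}[f]_\sigma .
$$
Integration by parts gives $z\tilde M(z)=\int_0^Te^{-zt}g^k\,dW^k_t$. By It\^o's
isometry, for each $z$ the spatial Fourier transform of $z\tilde M(z)$ has, at
almost every $\xi$, the second moment
$$
\psi(\xi)=\bE\int_0^Te^{-2\lambda t}|\hat g(t,\xi)|_{\ell_2}^2\,dt .
$$
This does not depend on $\tau$, and $\int\rho^s\psi\,d\xi=[g]_s^2$. Integrating
first in $\tau$, and using \eqref{symbol} and Lemma \ref{integral}, we get
\begin{align*}
\langle U_2\rangle^2_{\sigma+2}&\le\int_{\bR^d}Q_\gamma\,\rho^\sigma\psi\,d\xi
\le N\lambda^{-(1-2\gamma)_+}[g]^2_{\sigma+\sigma_0},\\
\langle U_2\rangle^2_{\sigma}&\le\int_{\bR^d}Q_\gamma\,\rho^{\sigma-2}\psi\,d\xi
\le N\lambda^{2\gamma-2\beta-1}[g]^2_\sigma,\\
\langle U_3\rangle^2_{\sigma+2}&\le\int_{\bR^d}Q_\beta\,\rho^\sigma\,\bE|\hat u_0|^2\,d\xi
\le N\|u_0\|^2_{U^{\sigma+1}_2}.
\end{align*}
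In particular $\sup_{\lambda>1}\langle U\rangle_{\sigma+2}<\infty$. By the
Paley--Wiener theorem, $U=\tilde u$ for some $u$ with
$e^{-t}u\in L_2(\Omega\times\bR_+;H^{\sigma+2}_2)$. The estimates \eqref{top} and
\eqref{low} follow from \eqref{plancherel}. Now \eqref{U} can be written as
$$
z^{\beta-1}(\tilde u-z^{-1}u_0)=z^{-1}(\tilde f-m\Lambda^2\tilde u)+z^{\gamma-1}\tilde M ,
$$
which is the Laplace transform of
\begin{equation}\label{modelint}
I^{1-\beta}(u-u_0)=I^1(f-m\Lambda^2u)+I^{1-\gamma}M .
\end{equation}
So \eqref{modelint} holds. The data are real, so $\operatorname{Im}u=0$ on $(0,T)$ by Step 1.

\smallskip
\emph{Step 3. Predictability.} Fix $r\le T$ and apply the operator
$1-\bE(\,\cdot\,|\cF_r)$ to \eqref{modelint} on $(0,r)$. It annihilates $u_0$, $f$
and $M$ there, so Step 1 gives $u=\bE(u|\cF_r)$ on $(0,r)$. Hence $I^1u(r)$ is
$\cF_r$-measurable. The process $I^1u$ is thus continuous and adapted, and so it
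is predictable. Almost everywhere, $u$ is the limit of the left difference
quotients of $I^1u$. Therefore $u$ has a predictable version.
\end{proof}

\begin{lemma}\label{allt}
In Definition \ref{solution}, equality \eqref{sense} holds for all $t\le T$ (a.s.).
\end{lemma}

\begin{proof}
The right side of \eqref{sense} is continuous, so we need only show that
$I^{1-\beta}u$ is continuous. The process $u$ solves \eqref{modeleq} with $m=1$
and free term $f_1=f+\Lambda^2u$. It is therefore the restriction of the function
constructed above. On the line $\lambda=2$, \eqref{U} and \eqref{symbol} give
$$
\bE\|U(z)\|_\sigma^2\le N\big(|z|^{-2\beta}\,\bE\|\tilde f_1(z)\|_\sigma^2
+|z|^{2\gamma-2\beta-2}+|z|^{-2}\big),
$$
with $N$ depending on the data. By \eqref{orders} we can choose $s$ with
$$
(\beta-1/2)_+<s<\min\{1/2,\ \beta,\ 1/2+\beta-\gamma\}.
$$
Then $\bE\int_\bR|z|^{2s}\|U(z)\|_\sigma^2\,d\tau<\infty$. By the Sobolev
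embedding in $t$, almost surely $u\in L_p(0,T;H^\sigma_2)$, where $1/p=1/2-s<1-\beta$.
The kernel $t^{-\beta}$ lies in $L_{p/(p-1)}(0,T)$, so its convolution with $u$
is continuous.
\end{proof}

We now turn to the general equation
\begin{equation}\label{abstract}
\partial^\beta_tu=F(u)+\partial^\gamma_t\int_0^tG^k(u)\,dW^k_s,\qquad u(0)=u_0 .
\end{equation}

\begin{assumption}\label{ass abstract}
The maps $F(\omega,t,\cdot):H^{\sigma+2}_2\to H^\sigma_2$ and
$G(\omega,t,\cdot):H^{\sigma+2}_2\to H^{\sigma+\sigma_0}_2(\ell_2)$ are predictable for
each fixed argument, $F(0)\in\bH^\sigma_2(T)$, and $G(0)\in\bH^{\sigma+\sigma_0}_2(T,\ell_2)$.
There are constants $0<\delta_1\le1\le K_1$ such that for all $\omega,t,u,v$, with $w=u-v$,
\begin{gather}
\|F(u)-F(v)\|_\sigma+\|G(u)-G(v)\|_{\sigma+\sigma_0}\le K_1\|w\|_{\sigma+2},\label{lip}\\
(F(u)-F(v),\Lambda^2w)_\sigma\le-\delta_1\|w\|^2_{\sigma+2}+K_1\|w\|^2_\sigma .\label{mono}
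\end{gather}
If $\gamma\ge1/2$, then $G$ is also of lower order.
\end{assumption}

\begin{theorem}\label{thm abstract}
Let Assumption \ref{ass abstract} hold and let $u_0\in U^{\sigma+1}_2$. Then
\eqref{abstract} has a unique solution $u\in\bH^{\sigma+2}_2(T)$, and
$$
\|u\|_{\cH^{\sigma+2}_2(T)}\le N\big(\|u_0\|_{U^{\sigma+1}_2}+\|F(0)\|_{\bH^\sigma_2(T)}
+\|G(0)\|_{\bH^{\sigma+\sigma_0}_2(T,\ell_2)}\big).
$$
Here $N$ depends only on $\beta,\gamma,\eps_0,\delta_1,K_1,T$ and, if $\gamma\ge1/2$,
on the constants $K_\eps$ of $G$.
\end{theorem}

\begin{proof}
Put
$$
m=K_1^2/\delta_1,\qquad \theta=(1-\delta_1/m)^{1/2}<1,\qquad \eps=(1-\theta)/3,
$$
and $\bar F=F+m\Lambda^2$. Expanding the square and using \eqref{lip} and \eqref{mono},
$$
\|\bar F(u)-\bar F(v)\|_\sigma^2\le(K_1^2-2m\delta_1+m^2)\|w\|^2_{\sigma+2}+2mK_1\|w\|_\sigma^2 .
$$
Since $K_1^2=m\delta_1$ and $K_1\le m$, this yields
\begin{equation}\label{zar}
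m^{-1}\|\bar F(u)-\bar F(v)\|_\sigma\le\theta\|w\|_{\sigma+2}+2\|w\|_\sigma .
\end{equation}

For $u\in\bH^{\sigma+2}_2(T)$, the processes $\bar F(u)$ and $G(u)$ are predictable
and square integrable, by \eqref{lip}. Let $\cR u$ be the solution of
\eqref{modeleq} with $f=\bar F(u)$ and $g=G(u)$. The solutions of
\eqref{abstract} are exactly the fixed points of $\cR$.

Let $u,v\in\bH^{\sigma+2}_2(T)$, $w=u-v$ and $y=\cR u-\cR v$. For all large $\lambda$,
$$
N_0\lambda^{-(1/2-\gamma)_+}[G(u)-G(v)]_{\sigma+\sigma_0}\le\eps[w]_{\sigma+2}+N[w]_\sigma
$$
with $N$ independent of $\lambda$. For $\gamma<1/2$ this follows from \eqref{lip},
and for $\gamma\ge1/2$ it holds because $G$ is of lower order. The process $y$
solves \eqref{modeleq} with zero initial value. So \eqref{top}, \eqref{zar},
\eqref{low} and \eqref{lip} give
\begin{align*}
[y]_{\sigma+2}&\le(\theta+\eps)[w]_{\sigma+2}+N_1[w]_\sigma,\\
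[y]_\sigma&\le N_2\big(\lambda^{-\beta}+\lambda^{\gamma-\beta-1/2}\big)[w]_{\sigma+2},
\end{align*}
where $N_1$ and $N_2$ do not depend on $\lambda$. By \eqref{orders} we can fix
$\lambda$ so large that, in addition,
$2N_1N_2(\lambda^{-\beta}+\lambda^{\gamma-\beta-1/2})\le\eps$. Consider the
equivalent norm $\tn{w}=[w]_{\sigma+2}+2N_1[w]_\sigma$. Since
$\theta+2\eps=1-\eps\ge1/2$,
$$
\tn{y}\le(1-\eps)[w]_{\sigma+2}+N_1[w]_\sigma\le(1-\eps)\tn{w}.
$$
Thus $\cR$ has a unique fixed point $u$, and $\tn{u}\le\eps^{-1}\tn{\cR0}$.
Applying \eqref{top} to $\cR0$ gives the stated bound for
$\|u\|_{\bH^{\sigma+2}_2(T)}$. The bounds for $F(u)$ and $G(u)$ then follow from
\eqref{lip}.
\end{proof}

\section{\bf SPDE of divergence form type}

The first assumption is common to both equations. It is used with $\sigma=-1$
in this section and with arbitrary $\sigma$ in the next. The constants
$\delta,K>0$ are fixed, and all bounds are uniform in $\omega,t,x,i,j$.

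\begin{assumption}\label{ass common}
(i) All coefficients are $\cP\otimes\mathcal B(\bR^d)$-measurable, and
$$
|a^{ij}|\le K,\qquad a^{ij}\xi_i\xi_j\ge\delta|\xi|^2\quad\text{for all }\xi\in\bR^d .
$$
(ii) $\sigma^{ijk}=0$ if $\gamma\ge1/2$, and $\mu^{ik}=0$ if $\gamma\ge(1+\beta)/2$.

\noindent
(iii) The $\ell_2$-valued functions $\sigma^{ij}(t,\cdot)$, $\mu^i(t,\cdot)$ and
$\nu(t,\cdot)$ have norm at most $K$ in $B^{\sigma+\sigma_0}$.

\noindent
(iv) The map $g:H^{\sigma+2}_2\to H^{\sigma+\sigma_0}_2(\ell_2)$ is predictable for
each fixed argument and of lower order, and $g(0)\in\bH^{\sigma+\sigma_0}_2(T,\ell_2)$.
\end{assumption}

\begin{lemma}\label{lem noise}
Under Assumption \ref{ass common}, the map $G$ in \eqref{noise} satisfies the
conditions imposed on it in Assumption \ref{ass abstract}.
\end{lemma}

\begin{proof}
By \eqref{mult},
$$
\|\mu^iw_{x^i}\|_{\sigma+\sigma_0}\le N\|w\|_{\sigma+\sigma_0+1},\qquad
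\|\nu w\|_{\sigma+\sigma_0}\le N\|w\|_{\sigma+\sigma_0}.
$$
Both terms are of lower order, because $\sigma_0<2$, and $\sigma_0<1$ unless $\mu=0$.
The second-order term occurs only if $\gamma<1/2$. Then $\sigma_0=0$ and
$\|\sigma^{ij}w_{x^ix^j}\|_\sigma\le N\|w\|_{\sigma+2}$.

Finally, a linear differential expression with our coefficients, applied to a
fixed $u\in C_0^\infty$, is weakly predictable by Fubini's theorem. It is then
predictable because the target space is separable. By density the same holds for
all $u\in H^{\sigma+2}_2$. This argument also applies to the drifts below.
\end{proof}

\begin{assumption}\label{ass div}
We have $|b^i|+|c|\le K$. The maps $f^i:H^1_2\to H^0_2$ and $h:H^1_2\to H^{-1}_2$ are
predictable for each fixed argument and of lower order (with $\sigma=-1$).
Moreover $f^i(0)\in\bH^0_2(T)$ and $h(0)\in\bH^{-1}_2(T)$.
\end{assumption}

\begin{theorem}\label{thm div}
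Let Assumption \ref{ass common} with $\sigma=-1$ and Assumption \ref{ass div} hold.
For every $u_0\in U^0_2$, equation \eqref{div} with $u(0)=u_0$ has a unique
solution $u\in\bH^1_2(T)$, and
$$
\|u\|_{\cH^1_2(T)}\le N\Big(\|u_0\|_{U^0_2}+\sum_i\|f^i(0)\|_{\bH^0_2(T)}
+\|h(0)\|_{\bH^{-1}_2(T)}+\|g(0)\|_{\bH^{\sigma_0-1}_2(T,\ell_2)}\Big).
$$
Here $N$ depends only on $d,\beta,\gamma,\eps_0,T$ and the constants
$\delta,\kappa,K,K_\eps$ in the assumptions.
\end{theorem}

\begin{proof}
The operator $w\mapsto D_i(a^{ij}w_{x^j})$ is bounded from $H^1_2$ to $H^{-1}_2$, and
\begin{equation}\label{coercive}
\big(D_i(a^{ij}w_{x^j}),\Lambda^2w\big)_{-1}=-\int_{\bR^d}a^{ij}w_{x^i}w_{x^j}\,dx
\le-\delta\|w\|_1^2+\delta\|w\|_0^2 .
\end{equation}
The rest of the drift is of lower order, because $D_i:H^0_2\to H^{-1}_2$ is bounded
and $\|D_i(b^iw)+cw\|_{-1}\le N\|w\|_0$. By \eqref{interp} and \eqref{absorb}, the
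whole drift satisfies \eqref{lip} and \eqref{mono} with $\sigma=-1$. Now apply
Lemma \ref{lem noise} and Theorem \ref{thm abstract}.
\end{proof}

\begin{remark}
Theorem \ref{thm div} contains \cite[Theorem 4.3]{CKK}. Two points of reading
apply here and in the next section. First, \cite{CKK} states the upper bound
on $a^{ij}$ as $a^{ij}\xi_i\xi_j\le K|\xi|^2$. For symmetric $a$ this gives
$|a^{ij}|\le K$. In \eqref{nondiv} we may always symmetrize, and in \eqref{div}
boundedness of $a^{ij}$ is used in \cite{CKK} as well. Second, the right sides
of the Lipschitz conditions in \cite{CKK} are printed with $u$ in place of $u-v$.
Definition \ref{lower} is the form in which they are used there.
\end{remark}

\section{\bf SPDE of non-divergence form type}

Let $\sigma\in\bR$ be arbitrary.

\begin{assumption}\label{ass nondiv}
(i) The $a^{ij}$ are uniformly continuous in $x$, with a modulus of continuity
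independent of $(\omega,t)$. If $\sigma\ne0$, then
$|a^{ij}(t,\cdot)|_{C^{|\sigma|+\kappa}}\le K$.

\noindent
(ii) $|b^i(t,\cdot)|_{B^\sigma}+|c(t,\cdot)|_{B^\sigma}\le K$.

\noindent
(iii) The map $f:H^{\sigma+2}_2\to H^\sigma_2$ is predictable for each fixed
argument and of lower order, and $f(0)\in\bH^\sigma_2(T)$.
\end{assumption}

\begin{lemma}\label{garding}
Under Assumptions \ref{ass common}(i) and \ref{ass nondiv}(i), for all $w\in H^{\sigma+2}_2$,
$$
(a^{ij}w_{x^ix^j},\Lambda^2w)_\sigma\le-\frac\delta2\|w\|^2_{\sigma+2}+N\|w\|^2_\sigma .
$$
\end{lemma}

\begin{proof}
Let $\bar a^{ij}$ be the convolution of $a^{ij}$ in $x$ with a nonnegative
mollifier of radius $\eta$, and let $e^{ij}=a^{ij}-\bar a^{ij}$. As $\eta\to0$,
$|e^{ij}|_{C^0}\to0$ uniformly in $(\omega,t)$. If $\sigma\ne0$, then
$|e^{ij}|_{C^{|\sigma|+\kappa}}\le2K$. The interpolation inequality
$$
|e|_{C^{\theta\alpha}}\le N|e|_{C^0}^{1-\theta}|e|_{C^\alpha}^\theta,\qquad0<\theta<1,
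$$
(\cite[Theorem A.5]{Ho}) then shows that $|e^{ij}|_{C^{|\sigma|+\kappa/2}}\to0$
uniformly as well. In either case, by \eqref{mult} we can fix $\eta$ so that
\begin{equation}\label{small}
|(e^{ij}w_{x^ix^j},\Lambda^2w)_\sigma|\le\frac\delta4\|w\|^2_{\sigma+2}.
\end{equation}

The matrix $\bar a$ has ellipticity constant $\delta$, and each of its
$x$-derivatives is bounded uniformly in $(\omega,t)$. Put $v=\Lambda^{\sigma+1}w$, and let
$C^{ij}$ be the operator $C_{\sigma+1}$ of Lemma \ref{comm} for the function
$\bar a^{ij}$. Then
$$
\Lambda^{\sigma+1}(\bar a^{ij}w_{x^ix^j})
=D_i(\bar a^{ij}v_{x^j})-\bar a^{ij}_{x^i}v_{x^j}+C^{ij}v_{x^ix^j}.
$$
By \eqref{mult} and Lemma \ref{comm}, the last two terms have $H^{-1}_2$-norm at
most $N\|v\|_{1/2}$. Taking the $H^{-1}_2$ inner product with $\Lambda^2v$ and using
\eqref{coercive} for $\bar a$, we find
\begin{align*}
(\bar a^{ij}w_{x^ix^j},\Lambda^2w)_\sigma&\le-\delta\|v\|_1^2+N\|v\|_1\|v\|_{1/2}\\
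&=-\delta\|w\|_{\sigma+2}^2+N\|w\|_{\sigma+2}\|w\|_{\sigma+3/2}.
\end{align*}
By \eqref{interp} and Young's inequality, the last term is at most
$\frac\delta4\|w\|^2_{\sigma+2}+N\|w\|_\sigma^2$. Adding \eqref{small} completes the proof.
\end{proof}

The following theorem contains \cite[Theorem 5.4]{CKK}.

\begin{theorem}\label{thm nondiv}
Let $\sigma\in\bR$, and let Assumptions \ref{ass common} and \ref{ass nondiv} hold.
For every $u_0\in U^{\sigma+1}_2$, equation \eqref{nondiv} with $u(0)=u_0$ has a
unique solution $u\in\bH^{\sigma+2}_2(T)$, and
$$
\|u\|_{\cH^{\sigma+2}_2(T)}\le N\big(\|u_0\|_{U^{\sigma+1}_2}+\|f(0)\|_{\bH^\sigma_2(T)}
+\|g(0)\|_{\bH^{\sigma+\sigma_0}_2(T,\ell_2)}\big).
$$
Here $N$ depends only on $d,\sigma,\beta,\gamma,\eps_0,T$, the constants
$\delta,\kappa,K,K_\eps$, and the modulus of continuity in the assumptions.
\end{theorem}

\begin{proof}
By \eqref{mult},
$$
\|a^{ij}w_{x^ix^j}\|_\sigma\le N\|w\|_{\sigma+2},\qquad
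\|b^iw_{x^i}+cw\|_\sigma\le N\|w\|_{\sigma+1}.
$$
So the drift satisfies \eqref{lip}, and it differs from $a^{ij}u_{x^ix^j}$ by a
map of lower order. Lemma \ref{garding} and \eqref{absorb} give \eqref{mono}.
Now apply Lemma \ref{lem noise} and Theorem \ref{thm abstract}.
\end{proof}

\begin{remark}
The proof also covers \cite[Remark 5.2]{CKK}: if $|\sigma|=n$ is a positive
integer, then $|a^{ij}(t,\cdot)|_{C^n}\le K$ suffices. Only \eqref{small} has to be
changed. By the Leibniz rule,
$$
\|e^{ij}\phi\|_n\le N|e^{ij}|_{C^0}\|\phi\|_n+N\|\phi\|_{n-1}
$$
with $N$ independent of $\eta$. If $\sigma=n$, take $\phi=w_{x^ix^j}$. If $\sigma=-n$,
take $\phi=\Lambda^{2-2n}w$ and note that $(e^{ij}w_{x^ix^j},\Lambda^2w)_\sigma$ is the
duality pairing of $w_{x^ix^j}\in H^{-n}_2$ with $e^{ij}\phi\in H^n_2$. In both cases,
for small $\eta$, \eqref{small} holds with the additional term
$N\|w\|_{\sigma+2}\|w\|_{\sigma+1}$. This term is absorbed in the last step of the
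proof of Lemma \ref{garding}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABHN} W. Arendt, C. J. K. Batty, M. Hieber and F. Neubrander,
\emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, 2011.

\bibitem{CKK} Z.-Q. Chen, K.-H. Kim and P. Kim, Fractional time stochastic partial
differential equations, \emph{Stochastic Process. Appl.} \textbf{125} (2015), 1470--1499.
Statement numbers refer to the April 2014 version, arXiv:1404.1546.

\bibitem{CDP} Ph. Cl\'ement, G. Da Prato and J. Pr\"uss, White noise perturbation of the
equations of linear parabolic viscoelasticity, \emph{Rend. Istit. Mat. Univ. Trieste}
\textbf{29} (1997), 207--220.

\bibitem{Ga} L. G\aa rding, Dirichlet's problem for linear elliptic partial differential
equations, \emph{Math. Scand.} \textbf{1} (1953), 55--72.

\bibitem{Gr} K. Gr\"oger, $W^{1,p}$-estimates of solutions to evolution equations
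corresponding to nonsmooth second order elliptic differential operators,
\emph{Nonlinear Anal.} \textbf{18} (1992), 569--577.

\bibitem{Ho} L. H\"ormander, The boundary problems of physical geodesy,
\emph{Arch. Rational Mech. Anal.} \textbf{62} (1976), 1--52.

\bibitem{KKL} I. Kim, K.-H. Kim and S. Lim, A Sobolev space theory for stochastic partial
differential equations with time-fractional derivatives, \emph{Ann. Probab.} \textbf{47}
(2019), 2087--2139; arXiv:1605.01801.

\bibitem{Kr} N. V. Krylov, An analytic approach to SPDEs, in \emph{Stochastic Partial
Differential Equations: Six Perspectives}, Math. Surveys Monogr. 64, Amer. Math. Soc.,
1999, 185--242.

\bibitem{LRS1} W. Liu, M. R\"ockner and J. L. da Silva, Quasi-linear (stochastic) partial
differential equations with time-fractional derivatives, \emph{SIAM J. Math. Anal.}
\textbf{50} (2018), 2588--2607; arXiv:1708.05649.

\bibitem{LRS2} W. Liu, M. R\"ockner and J. L. da Silva, Strong dissipativity of generalized
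time-fractional derivatives and quasi-linear (stochastic) partial differential equations,
\emph{J. Funct. Anal.} \textbf{281} (2021), 109135; arXiv:1908.03959.

\bibitem{Pi} R. Picard, A structural observation for linear material laws in classical
mathematical physics, \emph{Math. Methods Appl. Sci.} \textbf{32} (2009), 1768--1803.

\bibitem{So} P. E. Sobolevskii, On equations with operators forming an acute angle,
\emph{Dokl. Akad. Nauk SSSR} \textbf{116} (1957), 754--757.

\bibitem{SW} A. S\"u\ss{} and M. Waurick, A solution theory for a general class of SPDEs,
\emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{5} (2017), 278--318;
arXiv:1603.00239.

\bibitem{TH} L. L. Tao and J. W. He, Stochastic maximal $L^p$-regularity for non-autonomous
evolution equations with fractional derivative in UMD spaces, arXiv:2609.32417.

\bibitem{Za} R. Zacher, Weak solutions of abstract evolutionary integro-differential
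equations in Hilbert spaces, \emph{Funkcial. Ekvac.} \textbf{52} (2009), 1--18.

\bibitem{Zar} E. H. Zarantonello, \emph{Solving functional equations by contractive
averaging}, Technical Report 160, Mathematics Research Center, University of Wisconsin, 1960.

\end{thebibliography}

\end{document}
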